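\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \ZZ {\mathbb Z}
\def \EE {\mathbb E}
\def \eps {\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Isometrically embedded nets: \\ regularity at infinity and flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X \subseteq \RR^n$ be a discrete set that embeds isometrically in a complete, connected, $n$-dimensional Riemannian manifold $M$. Must $M$ be flat? Eilat proved that $M$ has no conjugate points when $X$ is a net. We extend this theorem to all sets whose holes at distance $r$ from the origin have size $o(\sqrt r)$, and we show that $M$ is then flat if its Ricci curvature is bounded below. For nets we prove that every geodesic follows a straight line up to a logarithmic error, and we bound the covering numbers of $M$ at all scales. Two flatness theorems follow. The manifold $M$ is isometric to $\RR^n$ if its sectional curvature is bounded above. It is also isometric to $\RR^n$ if its volume grows at most exponentially, at a rate smaller than $c_n/\tau$, where $\tau$ is the radius of the long empty tubes of $X$. For dense forests $\tau = 0$, and every exponential rate is allowed.
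\end{abstract}

\section{Introduction}

Throughout, $M$ is a smooth, complete, connected Riemannian manifold of dimension $n \geq 2$, with distance function $d$. An isometric embedding of $X \subseteq \RR^n$ is a map $\iota : X \to M$ with $d(\iota(p),\iota(q)) = |p-q|$ for all $p,q \in X$. A discrete set $X$ is a $\delta$-net if every point of $\RR^n$ is at distance less than $\delta$ from it. We always translate $X$ so that $0 \in X$, and we write $C, c$ for positive constants that depend only on $n$.

\medskip
Eilat and Klartag \cite{EK} proved that the Euclidean plane is the only surface in which a planar net embeds isometrically. In higher dimensions they showed that $M$ is diffeomorphic to $\RR^n$, and they left its flatness open. Our starting point is the following result of Eilat \cite[Theorems 1.3 and 1.4]{E}.

\begin{theorem}
If $\iota : X \to M$ is an isometric embedding of a $\delta$-net in $\RR^n$, then $\iota(X)$ is a $(2\delta n)$-net in $M$, every geodesic of $M$ is minimizing, and $M$ has no conjugate points.
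\label{thm_eilat}
\end{theorem}

We first show that much sparser sets suffice. Set $H(r) = 1 + \sup_{|y| \leq r} \inf_{p \in X} |y-p|$, and consider the condition
\begin{equation}
H(r) = o(\sqrt r) \qquad \text{as } r \to \infty.
\label{eq_holes}
\end{equation}
It holds for nets. It also holds almost surely for a Poisson process of constant intensity, an example that was treated for $n = 2$ in \cite{EK}.

\begin{theorem}
Let $\iota : X \to M$ be an isometric embedding of a discrete set $X \subseteq \RR^n$ satisfying (\ref{eq_holes}). Then every geodesic of $M$ is minimizing, and $M$ has no conjugate points. Moreover, for large $r$, any point within distance $r$ of $\iota(0)$ is within distance $C H(2r)$ of $\iota(X)$.
\label{thm_sparse}
\end{theorem}

For nets we obtain uniform control at both large and small scales, still with no assumption on $M$.

\begin{theorem}
Let $\iota : X \to M$ be an isometric embedding of a $\delta$-net in $\RR^n$.
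\begin{enumerate}
\item[(i)] There is a $C^1$ map $\Phi : M \to \RR^n$ with $\Phi \circ \iota = {\rm id}$ that changes distances by at most $C\delta$, such that every unit speed geodesic $\gamma$ has a direction $v \in S^{n-1}$ with
$$ |\Phi(\gamma(t)) - \Phi(\gamma(0)) - tv| \leq C \delta \log (2 + |t|/\delta) \qquad \text{for all } t \in \RR. $$
\item[(ii)] For $0 < \rho \leq \delta$, any ball of radius $\delta$ in $M$ is covered by $\exp( C (\delta/\rho)^{n-1})$ balls of radius $\rho$.
\end{enumerate}
\label{thm_scales}
\end{theorem}

Part (i) replaces the error $O(\sqrt t)$ of \cite[Section 6]{E} by a logarithm. Part (ii) says that the net limits the size of $M$ at scales arbitrarily far below its own spacing. These estimates lead to flatness in every dimension, first under a one-sided curvature bound.

\begin{theorem}
Suppose that a discrete set $X \subseteq \RR^n$ embeds isometrically in $M$. Then $M$ is isometric to $\RR^n$ in each of the following cases:
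\begin{enumerate}
\item[(i)] $X$ is a net and the sectional curvature of $M$ is bounded above;
\item[(ii)] $X$ satisfies (\ref{eq_holes}) and the Ricci curvature of $M$ is bounded below.
\end{enumerate}
\label{thm_curv}
\end{theorem}

Our last theorem involves no curvature. Let $V(r)$ be the volume of the ball of radius $r$ about $\iota(0)$, and let $h(M) = \limsup_{r \to \infty} r^{-1} \log V(r)$ be the volume entropy. Let $\tau(X)$ be the infimum of all $\tau > 0$ such that every sufficiently long segment in $\RR^n$ comes within distance $\tau$ of $X$. A $\delta$-net has $\tau(X) \leq \delta$. Sets with $\tau(X) = 0$ are known as \emph{dense forests}. They are nets, and uniformly discrete ones exist in every dimension, by Solomon and Weiss \cite{SW}.

\begin{theorem}
There is $c_n > 0$ with the following property. If a net $X \subseteq \RR^n$ embeds isometrically in $M$, and
$$ h(M) < \infty, \qquad h(M) \cdot \tau(X) < c_n, $$
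then $M$ is isometric to $\RR^n$. In particular, $\RR^n$ is the only complete $n$-manifold of at most exponential volume growth in which a dense forest of $\RR^n$ embeds isometrically.
\label{thm_entropy}
\end{theorem}

We were not able to remove the hypotheses on $M$ from the last two theorems, so this paper does not settle the question of \cite{EK} in full.

\medskip
Flatness was noted in \cite{EK} for compactly supported curvature, and Guillarmou, Mazzucchelli and Tzou \cite{GMT} proved it for asymptotically Euclidean metrics without conjugate points. In non-positive curvature an additive quasi-isometry with $\RR^n$ already forces flatness, see \cite{CS2}. This fails under a positive upper bound, as any compactly supported perturbation of $\RR^n$ shows. Thus Theorem \ref{thm_curv}(i) depends on the distances being exact.

\medskip
Our main tool is Proposition \ref{prop_linear}, which we prove in Section \ref{sec_lenses} by making the coning construction of \cite{E} local and quantitative. For a net it says that the Busemann functions, as functions of the direction at infinity, lie uniformly in the Zygmund class modulo linear functions. Theorems \ref{thm_sparse} and \ref{thm_scales} are deduced from it in Sections \ref{sec_ncp} and \ref{sec_scales}. Section \ref{sec_flat} reduces flatness to a bound on volume growth. That bound is verified in Section \ref{sec_curv} for Theorem \ref{thm_curv}, and in Section \ref{sec_entropy} for Theorem \ref{thm_entropy}.

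\section{The manifold as a union of thin lenses} \label{sec_lenses}

For the rest of the paper $X$ satisfies (\ref{eq_holes}) and is identified with $\iota(X) \subseteq M$. We write $D(x,r)$ for an open ball in $M$. The letter $A$ denotes constants that may depend on $M$, on $X$ and on parameters that have been fixed.

\medskip
We use the terminology of \cite{EK}. For $v \in S^{n-1}$, the set $\partial_v M$ consists of the $1$-Lipschitz functions $B : M \to \RR$ with $B(p) = \langle p,v \rangle$ for all $p \in X$. A complete unit speed geodesic $\gamma$ is a transport line of $B$ if $B(\gamma(t)) - t$ is constant. Such a geodesic is minimizing. The function $B$ \emph{foliates} if every point lies on a transport line. In this case $B$ is $C^1$, and the transport lines are the integral curves of the unit vector field $\nabla B$.

Condition (\ref{eq_holes}) implies condition (QN1) of \cite{EK}, with the function $r \mapsto H(4r)$. The following facts are therefore available:
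\begin{enumerate}
\item[(a)] Geodesics through a point $p \in X$ are minimizing, and $\exp_p$ is a diffeomorphism \cite[Corollary 4.1]{EK}.
\item[(b)] Each $\partial_v M$ contains a function that foliates \cite[Proposition 4.3]{EK}.
\item[(c)] If foliating functions depend pointwise continuously on a parameter, then their gradients are jointly continuous in the point and the parameter \cite[Lemma 2.5]{EK}.
\end{enumerate}
Write $\pi_v$ for the orthogonal projection of $\RR^n$ onto $v^{\perp}$.

\begin{proposition}
There is $C_0 = C_0(n)$ with the following property. Let $x \in M$, $v \in S^{n-1}$ and $0 < \tau \leq T/10$. Suppose that for every $\xi \in \RR^n$ with $|\xi| \leq d(0,x) + C_0 T$ there is a point $\nu(\xi) \in X$ with
$$ |\pi_v(\nu(\xi) - \xi)| \leq \tau \qquad \text{and} \qquad |\langle \nu(\xi) - \xi, v \rangle| \leq T/10. $$
Then there is $z \in \RR^n$ such that
$$ |B(x) - \langle z,w \rangle| \leq C \left( \frac{\tau^2}{T} + T |w-v|^2 \right) \qquad \text{for all } w \in S^{n-1} \text{ and } B \in \partial_w M. $$
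\label{prop_linear}
\end{proposition}

\begin{proof}
Let $R = d(0,x) + 3C_1 T$, where $C_1 = C_1(n)$ is determined below, and let $C_0 = 3C_1 + n + 1$. Triangulate $\RR^n$ by simplices of diameter at most $\tau$. We consider only the $n$-simplices that meet the ball $\{ |\xi| \leq R \}$, and their faces. For such a simplex $\sigma$, of dimension $k$ and with barycenter $b$, set
$$ p_\sigma = \nu(b - kTv), \qquad q_\sigma = \nu(b + kTv), $$
and define the lens
$$ U_\sigma = \left\{ y \in M \, : \, d(p_\sigma,y) + d(y,q_\sigma) \leq \langle q_\sigma - p_\sigma, v \rangle + 18 k \tau^2 / T \right\}. $$
The lens of a vertex $b$ is the single point $\nu(b)$.

\medskip
Let $\sigma'$ be a proper face of $\sigma$, and let $a$ be one of the vectors $q_\sigma - q_{\sigma'}$ and $p_{\sigma'} - p_\sigma$. Then $\langle a,v \rangle \geq T/2$ and $|\pi_v a| \leq 3\tau$, so $|a| \leq \langle a,v \rangle + 9\tau^2/T$. The triangle inequality now gives $U_{\sigma'} \subseteq U_\sigma$. Next, $d(p_\sigma,y) + d(y,q_\sigma)$ does not increase as $y$ moves towards $q_\sigma$ along a minimizing geodesic. Hence $U_\sigma$ is contractible, by (a). By induction on skeleta we obtain a continuous map $\Psi$ on the union of our simplices, with $\Psi(\sigma) \subseteq U_\sigma$ for every $\sigma$.

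\medskip
We claim that $x$ is in the image of $\Psi$. For $\xi \in \sigma$, both $d(\Psi(\xi), q_\sigma)$ and $|\xi - q_\sigma|$ are at most $CT$. Thus, for a suitable $C_1 = C_1(n)$,
$$ \big| d(\Psi(\xi),\Psi(\xi')) - |\xi - \xi'| \big| \leq C_1 T \qquad \text{and} \qquad \big| d(\Psi(\xi),0) - |\xi| \big| \leq C_1 T. $$
Put $f = \exp_0^{-1} \circ \Psi$ and let $|\xi| = R$. Then $|f(\xi)| > d(0,x)$. The vectors $f(\xi)$ and $f(-\xi)$ do not point in the same direction, since otherwise $2R - C_1 T \leq d(\Psi(\xi),\Psi(-\xi)) \leq 2C_1 T$. By Borsuk's theorem, the restriction of $f$ to $\{|\xi| \leq R\}$ has odd degree over the origin. It has the same degree over every vector of length at most $d(0,x)$, and the claim follows.

\medskip
Hence $x \in U_\sigma$ for some $\sigma$. Write $p = p_\sigma$ and $q = q_\sigma$. Any $B \in \partial_w M$ satisfies
$$ \langle q,w \rangle - d(x,q) \leq B(x) \leq \langle p,w \rangle + d(p,x). $$
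Since $|\pi_v(q-p)| \leq 2\tau$ and $1 - \langle v,w \rangle = |w-v|^2/2$, the two bounds differ by at most
$$ 18 n \tau^2 / T + \langle q-p, v-w \rangle \leq 18 n \tau^2/T + CT|w-v|^2 + 2\tau |w-v|. $$
Take $z = p + d(p,x) v$. The upper bound equals $\langle z,w \rangle + d(p,x) |w-v|^2/2$, and $d(p,x) \leq CT$. As $2\tau|w-v| \leq \tau^2/T + T|w-v|^2$, the proposition follows.
\end{proof}

\section{No conjugate points} \label{sec_ncp}

\begin{proof}[Proof of Theorem \ref{thm_sparse}]
Fix $x$ and $v$, and apply Proposition \ref{prop_linear} with $w = v$, with $T$ large and with $\tau = H(d(0,x) + C_0 T)$. By (\ref{eq_holes}) we have $\tau^2/T \to 0$ as $T \to \infty$, so all functions in $\partial_v M$ agree at $x$. Thus $\partial_v M$ consists of a single function $B_v$, which foliates by (b).

We continue as in \cite[Lemma 3.2]{E}. Uniqueness gives $B_{-v} = -B_v$. Together with the Arzel\`a--Ascoli theorem, it shows that $B_v$ depends continuously on $v$. By (c), the map $v \mapsto \nabla B_v(x)$ from $S^{n-1}$ to the unit sphere $S_x M$ is continuous and odd, hence onto. Every geodesic is therefore a transport line. So all geodesics are minimizing, there are no conjugate points, and
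\begin{equation}
d(x,y) = \max_{v \in S^{n-1}} \big( B_v(y) - B_v(x) \big) \qquad \text{for all } x,y \in M.
\label{eq_dist}
\end{equation}

Let $e_1, \ldots, e_n$ be the standard basis, and define
$$ \Phi = (B_{e_1}, \ldots, B_{e_n}) : M \to \RR^n. $$
This is a $C^1$ map with $\Phi(p) = p$ for $p \in X$. Let $r$ be large and $d(0,x) \leq r$. Proposition \ref{prop_linear} with $\tau = H(2r)$ and $T = 10\tau$ shows that $v \mapsto B_v(x)$ is within $CH(2r)$ of a linear function. Evaluating at $e_1, \ldots, e_n$, we find that
\begin{equation}
|B_v(x) - \langle \Phi(x), v \rangle| \leq C H(2r) \qquad \text{for all } v \in S^{n-1}.
\label{eq_global}
\end{equation}
By (\ref{eq_dist}), for any $p \in X$ we have $d(x,p) \leq |\Phi(x) - p| + CH(2r)$. Since $|\Phi(x)| \leq r + CH(2r) \leq 2r$, a suitable $p$ gives $d(x,p) \leq CH(2r)$.
\end{proof}

We also record that (\ref{eq_dist}) and (\ref{eq_global}) give, for large $r$,
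\begin{equation}
\big| d(x,y) - |\Phi(x) - \Phi(y)| \big| \leq C H(2r) \qquad \text{for all } x,y \in D(0,r).
\label{eq_qi}
\end{equation}

Let $\gamma_{x,v}$ be the transport line of $B_v$ with $\gamma_{x,v}(0) = x$. Along it, (\ref{eq_global}) gives $\langle \Phi, v \rangle = t + o(t)$ and $|\Phi| \leq t + o(t)$ as $t \to \infty$. Hence $\Phi(\gamma_{x,v}(t))/t \to v$, and the geodesic determines $v$. It follows that $(x,v) \mapsto \nabla B_v(x)$ is a homeomorphism from $M \times S^{n-1}$ onto the unit tangent bundle $SM$. We identify the two spaces. The geodesic flow then becomes
$$ \varphi_t(x,v) = (\gamma_{x,v}(t), v). $$

For a function $f$ on $SM$, let $\dot f$ be its derivative along the flow. Let $\EE f$ be the function on $M$ obtained by averaging $f$ over the round spheres $S_x M$. Note that it is the vector $\nabla B_v(x)$ that is uniformly distributed here. About the distribution of $v$ we know only that it is symmetric. The Liouville measure $\mu$, given by $\int f \, d\mu = \int_M \EE f$, is invariant under the flow. In particular, if $f$ is $C^1$ along the flow and $f, \dot f$ are integrable, then
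\begin{equation}
\int_{SM} \dot f \, d\mu = 0.
\label{eq_inv}
\end{equation}

\section{Large-scale and small-scale geometry} \label{sec_scales}

In this section $X$ is a $\delta$-net. We fix a pair $(\tau, \eps_0)$ of one of two kinds. Either $\tau = \delta$ and $\eps_0 = 2$, or $\tau > \tau(X)$ and $\eps_0 \in (0,2]$ is sufficiently small in terms of $\tau$ and $X$. In both cases the hypothesis of Proposition \ref{prop_linear} holds for all $x$ and $v$ whenever $T = 20\tau/\eps$ with $0 < \eps \leq \eps_0$. Writing $Q(v,\eps) = \{ w \in S^{n-1} : |w-v| \leq \eps \}$, we obtain vectors $z_\eps(x,v) \in \RR^n$ with
\begin{equation}
|B_w(x) - \langle z_\eps(x,v), w \rangle| \leq C \tau \eps \qquad \text{for all } w \in Q(v,\eps).
\label{eq_zyg}
\end{equation}
The case $\tau = \delta$, $\eps = 2$ shows that (\ref{eq_global}) and (\ref{eq_qi}) hold on all of $M$, with $\delta$ in place of $H(2r)$. Estimate (\ref{eq_zyg}) is a Zygmund condition, and we exploit it by the usual dyadic chaining.

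\begin{lemma}
There is $C_2 = C_2(n)$ such that for all $x \in M$, $v \in S^{n-1}$ and $t \in \RR$,
$$ |\Phi(\gamma_{x,v}(t)) - \Phi(x) - tv| \leq C_2 \big( \delta/\eps_0 + \tau \log(2 + |t|/\tau) \big). $$
\label{lem_dev}
\end{lemma}

\begin{proof}
We use an elementary observation. If $a \in \RR^n$ satisfies $|\langle a,v \rangle| \leq \eta$, and $\langle a,w \rangle \leq \eta$ for all $w \in Q(v,\eps)$ with $\eps \leq 2$, then $|a| \leq C\eta/\eps$. To see this, tilt $v$ by the angle $\eps/2$ towards $\pi_v a$.

Together with (\ref{eq_zyg}) and (\ref{eq_global}), the observation gives $|z_{\eps/2} - z_\eps| \leq C\tau$ and $|z_{\eps_0} - \Phi| \leq C(\delta/\eps_0 + \tau)$. Hence, for $\eps = 2^{-j} \eps_0$ and any $y \in M$,
\begin{equation}
|z_\eps(y,v) - \Phi(y)| \leq C \big( \delta/\eps_0 + \tau (j+1) \big).
\label{eq_chain}
\end{equation}
We may assume that $t > 0$. Put $y = \gamma_{x,v}(t)$ and $a = z_\eps(y,v) - z_\eps(x,v) - tv$. We have $B_w(y) - B_w(x) \leq t$ for all $w$, with equality for $w = v$. So (\ref{eq_zyg}) gives $|\langle a,v \rangle| \leq C\tau\eps$, and $\langle a,w \rangle \leq C\tau\eps + t\eps^2/2$ on $Q(v,\eps)$. Therefore $|a| \leq C(\tau + t\eps)$. Choose the least $j \geq 0$ with $t\eps \leq \tau$, and apply (\ref{eq_chain}) at $x$ and at $y$.
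\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_scales}]
Take $\tau = \delta$ and $\eps_0 = 2$. Part (i) follows from Lemma \ref{lem_dev} and (\ref{eq_qi}).

For (ii), let $E \subseteq M$ have diameter at most $\delta \eps$, where $\eps \leq 2$. By (\ref{eq_zyg}), we can cover $S^{n-1}$ by $C\eps^{1-n}$ caps of radius $c\eps$, on each of which every function $w \mapsto B_w(x)$ is within $\delta\eps/8$ of a linear function. Fix a cap. The linear functions arising from the points $x \in E$ form a set of diameter at most $2\delta\eps$ in the supremum norm on this cap. They lie in an $n$-dimensional normed space, so they can be divided into $C$ classes of diameter at most $\delta\eps/4$.

By (\ref{eq_dist}), two points of $E$ that are in the same class for every cap are at distance at most $\delta\eps/2$. Thus $E$ is a union of $\exp(C\eps^{1-n})$ sets of diameter at most $\delta\eps/2$. Starting from a ball of radius $\delta$, apply this for $\eps = 2, 1, 1/2, \ldots$ until the diameter is less than $\rho$. The exponents form a geometric series with sum at most $C(\delta/\rho)^{n-1}$.
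\end{proof}

\section{From volume growth to flatness} \label{sec_flat}

We return to a general set satisfying (\ref{eq_holes}). This section is devoted to the following criterion.

\begin{proposition}
Let $0 \leq \kappa \leq 1/2$. If $H(r) = O(r^\kappa)$ and $\log V(r) = o(r^{1-\kappa})$, then $M$ is isometric to $\RR^n$.
\label{prop_flat}
\end{proposition}

Assume these hypotheses. Let $\omega_n$ be the volume of the Euclidean unit ball, and put
$$ \Theta = \limsup_{r \to \infty} \frac{V(r)}{\omega_n r^n}. $$
We show in turn that $\Theta$ is finite, that $\Theta \leq 1$ implies flatness, and that $\Theta \leq 1$. Define two functions on $M$ by
$$ N = \sqrt{1 + |\Phi|^2} \qquad \text{and} \qquad \mathcal E = \EE |\dot\Phi - v|^2. $$
By (\ref{eq_global}) and (\ref{eq_qi}), $N$ is comparable to $1 + d(0,\cdot)$, and $|B_v - \langle \Phi,v \rangle| \leq A N^\kappa$. Since $|v| = 1$ and $|\dot\Phi| \leq \sqrt n$, we have $\EE \big| |\dot\Phi|^2 - 1 \big| \leq C \sqrt{\mathcal E}$. All norms on quadratic forms in $n$ variables are equivalent, so
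\begin{equation}
\text{the singular values of } d\Phi \text{ differ from } 1 \text{ by at most } C\sqrt{\mathcal E}.
\label{eq_sing}
\end{equation}
The next lemma is a variant of the averaging argument of Burago and Ivanov \cite{BI}.

\begin{lemma}
Let $w_1, \ldots, w_n$ be an orthonormal basis of $\RR^n$. Let $\chi \geq 0$ be a $C^1$ function on $M$ such that $N^\kappa(\chi + |\nabla\chi|)$ is integrable. Then
$$ \int_M \chi \, \EE \sum_{i=1}^n \big( \dot B_{w_i} - \langle v,w_i \rangle \big)^2 \leq A \int_M N^\kappa |\nabla \chi|. $$
For the standard basis, the left-hand side is $\int_M \chi \mathcal E$.
\label{lem_energy}
\end{lemma}

\begin{proof}
The function $f(x,v) = B_v(x) - \sum_i \langle v,w_i \rangle B_{w_i}(x)$ satisfies $|f| \leq AN^\kappa$ and $\dot f = 1 - \sum_i \langle v,w_i \rangle \dot B_{w_i}$. We have $\EE \dot B_{w_i}^2 = |\nabla B_{w_i}|^2/n = 1/n$ and $\sum_i \langle v,w_i \rangle^2 = 1$. Expanding the squares, we see that the left-hand side equals $2 \int \chi \dot f \, d\mu$. By (\ref{eq_inv}) this is $-2 \int \dot\chi f \, d\mu$.
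\end{proof}

\begin{lemma}
We have $\Theta < \infty$.
\label{lem_poly}
\end{lemma}

\begin{proof}
Let $\beta = 1 - \kappa$ and $q = N^\beta$, so that $N^\kappa |\nabla q| \leq C$. By the growth hypothesis, $e^{-sq}$ times any power of $N$ is integrable for every $s > 0$. Put
$$ F(s) = \int_M e^{-sq} \qquad \text{and} \qquad G(s) = -sF'(s) = s \int_M q e^{-sq}. $$
By (\ref{eq_sing}), $\EE ( \langle \Phi,v \rangle \langle \Phi,\dot\Phi \rangle )$ differs from $|\Phi|^2/n$ by at most $C|\Phi|^2 \sqrt{\mathcal E}$. Since $\dot q = \beta N^{\beta-2} \langle \Phi,\dot\Phi \rangle$, it follows that
$$ \big| \EE (B_v \, \dot q) - \beta q / n \big| \leq A \big( q\sqrt{\mathcal E} + 1 \big). $$
The function $(x,v) \mapsto B_v(x)$ has derivative $1$ along the flow. Applying (\ref{eq_inv}) to $B_v e^{-sq}$, we therefore get
$$ |F - \beta G/n| \leq As \int_M q \sqrt{\mathcal E} e^{-sq} + AsF. $$
Lemma \ref{lem_energy} with $\chi = qe^{-sq}$ gives $\int_M q \mathcal E e^{-sq} \leq A(F+G)$. By the Cauchy--Schwarz inequality,
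$$ |F - \beta G/n| \leq A\sqrt s \, (F + G) \qquad \text{for } 0 < s \leq 1. $$
Thus $-sF'/F \leq n/\beta + A\sqrt s$ for small $s$, and integration gives $F(s) \leq As^{-n/\beta}$. Taking $s = r^{-\beta}$, we conclude that $V(r) = O(r^n)$.
\end{proof}

\subsection{Comparing small balls with large ones}

The next lemma is in the spirit of the volume growth rigidity theorems of Croke \cite{Cr2} and of Bangert and Emmerich \cite{BE}.

\begin{lemma}
For all $o \in M$ and $\ell > 0$ we have $\vol D(o,\ell) \leq \Theta \omega_n \ell^n$. If $\Theta \leq 1$, then $M$ is isometric to $\RR^n$.
\label{lem_mono}
\end{lemma}

\begin{proof}
Write $r = d(o,\cdot)$ and $\theta(\ell) = \vol D(o,\ell) / (\omega_n \ell^n)$. The function $\theta$ is smooth and bounded, and its upper limit at infinity is $\Theta$. Also $\theta(0) = 1$, and $\theta'(\ell) = O(\ell)$ near zero. Fix $\ell$, let $g = \sqrt{r^2 - \ell^2}$ on $\{ r > \ell \}$, and define a function on $SM$ by
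$$ f = (|\dot g| - 1)_+ \ \text{ where } r > \ell, \qquad \qquad f = -1 \ \text{ where } r \leq \ell. $$

We claim that $f$ has a non-negative integral along every geodesic $\gamma$. This is clear if $\gamma$ misses $\{ r \leq \ell \}$. Otherwise let $a \leq b$ be the first and last times at which $r \leq \ell$. For large $T$, the integral over $[-T,T]$ is at least
$$ \big[ g(\gamma(-T)) - (T + a) \big] - (b-a) + \big[ g(\gamma(T)) - (T-b) \big] = g(\gamma(T)) + g(\gamma(-T)) - 2T. $$
Since $\gamma$ is minimizing, $r(\gamma(T)) + r(\gamma(-T)) \geq 2T$. As $r - g \to 0$ at infinity, the claim follows. When $M = \RR^n$, the same computation shows that the integral vanishes on every line.

\medskip
At a point where $r = s\ell$ with $s > 1$, the function $\EE f$ equals the mean $K(s)$ of $( s|u_1|/\sqrt{s^2-1} - 1 )_+$ over $u \in S^{n-1}$. The integrand is positive exactly when $1 - u_1^2 < s^{-2}$, and the integral of $|u_1|$ over this set is proportional to $s^{1-n}$. Hence
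$$ -K'(s) = c \, s^{1-n} (s^2-1)^{-3/2}. $$
By Fubini's theorem, $f$ is integrable and
$$ \frac{1}{\omega_n \ell^n} \int f \, d\mu = -\theta(\ell) - \int_1^\infty K'(s) \big( s^n \theta(s\ell) - \theta(\ell) \big) ds. $$
Every orbit spends unit time in the set $\Sigma = \{ 0 \leq B_v(x) \leq 1 \}$. By the invariance of $\mu$,
$$ \int f \, d\mu = \int_\Sigma \int_\RR f \circ \varphi_t \, dt \, d\mu \geq 0. $$
In $\RR^n$ equality holds and $\theta \equiv 1$, so $-\int_1^\infty K'(s)(s^n - 1) ds = 1$. Combining these formulas,
\begin{equation}
\frac{1}{\omega_n \ell^n} \int f \, d\mu = c \int_1^\infty \frac{s \, (\theta(s\ell) - \theta(\ell))}{(s^2-1)^{3/2}} \, ds \geq 0 \qquad \text{for all } \ell > 0.
\label{eq_mean}
\end{equation}
If $\theta(\ell_1) > \Theta$ for some $\ell_1$, then $\theta$ attains its maximum over $[\ell_1,\infty)$, and (\ref{eq_mean}) fails at a maximum point. This proves the first assertion.

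\medskip
Now suppose that $\Theta \leq 1$, so that $1 - \theta \geq 0$. As $\ell \to 0$, the range $s \leq 2$ contributes $O(\ell^2)$ to (\ref{eq_mean}), and $1 - \theta(\ell) = O(\ell^2)$. Therefore
$$ \ell \int_{2\ell}^\infty \frac{1 - \theta(t)}{t^2} \, dt = \int_2^\infty \frac{1 - \theta(s\ell)}{s^2} \, ds = O(\ell^2), $$
which forces $\theta \equiv 1$. So for every $\ell$, the integral of $f$ vanishes along almost every geodesic. The geodesics that miss $\{ r \leq \ell \}$ form an open set, on which $f$ is continuous and non-negative. Hence $|\dot g| \leq 1$ along all of them.

Let $\gamma$ be a geodesic whose distance $\ell_0 > 0$ from $o$ is attained at time zero. Letting $\ell$ increase to $\ell_0$, we see that $g_0(t) = (r(\gamma(t))^2 - \ell_0^2)^{1/2}$ is $1$-Lipschitz. Since $g_0(0) = 0$ and $g_0(T) + g_0(-T) \geq 2T - o(1)$, necessarily $g_0(t) = |t|$. Thus the Hessian of $r^2/2$ is the metric tensor. Normal Jacobi fields vanishing at $o$ then satisfy $J' = J/r$, so $\exp_o$ is an isometry.
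\end{proof}

\subsection{The map $\Phi$ is injective on most of the manifold}

By Lemma \ref{lem_mono}, the following lemma completes the proof of Proposition \ref{prop_flat}.

\begin{lemma}
We have $\Theta \leq 1$.
\end{lemma}

\begin{proof}
Croke \cite[Proposition 14]{Cr1} proved that a ball of radius $r$, with $r$ at most half the injectivity radius, has volume at least $cr^n$. Together with Lemma \ref{lem_mono} this gives
\begin{equation}
c r^n \leq \vol D(x,r) \leq \Theta \omega_n r^n \qquad \text{for all } x \in M, \ r > 0.
\label{eq_ahlfors}
\end{equation}
We use a theorem of Semmes \cite[Theorem B.10]{S}: a complete, oriented $n$-manifold that is Ahlfors $n$-regular and linearly locally contractible supports a weak $(1,1)$-Poincar\'e inequality. It applies to $M$, by (\ref{eq_ahlfors}) and because all balls are contractible. Thus there is $A_1 \geq 1$ such that the mean deviation of a $C^1$ function $f$ from its average on $D(x,r)$ is at most $A_1 r$ times the average of $|\nabla f|$ on $D(x,A_1 r)$.

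\medskip
Fix a small $\eta > 0$, depending only on $n$ and $\Theta$, and a finite $\eta$-dense set $W \subseteq S^{n-1}$. For $w \in W$ consider the $C$-Lipschitz function $f_w = B_w - \langle \Phi,w \rangle$, and put $P = \sum_{w \in W} |\nabla f_w|^2$. We have
$$ |\nabla f_w|^2 = n \, \EE \dot f_w^2 \leq 2n \, \EE \big( \dot B_w - \langle v,w \rangle \big)^2 + 2n \mathcal E. $$
Apply Lemma \ref{lem_energy} with a cutoff function at scale $R$. By Lemma \ref{lem_poly},
\begin{equation}
\int_{D(0,2R)} (P + \mathcal E) = O(R^{n-1/2}) \qquad \text{as } R \to \infty.
\label{eq_small}
\end{equation}

There is $\eta' > 0$ such that if the average of $P$ on $D(x,2A_1 r)$ is at most $\eta'$, then each $f_w$ oscillates by at most $\eta r$ on $D(x,r)$. Indeed, otherwise $f_w$ would differ from its average on $D(x,2r)$ by at least $\eta r/4$ throughout a ball of radius $c\eta r$. For small $\eta'$ this contradicts the Poincar\'e inequality and (\ref{eq_ahlfors}).

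Call $x \in D(0,R)$ \emph{good} if the average of $P$ on $D(x,s)$ is at most $\eta'$ for all $s \leq R$. By the Vitali covering lemma, (\ref{eq_ahlfors}) and (\ref{eq_small}), the remaining points of $D(0,R)$ have total volume $O(R^{n-1/2})$.

\medskip
We claim that $\Phi$ is injective on the good points when $R$ is large. Suppose that $x$ is good, that $\Phi(y) = \Phi(x)$, and that $\ell = d(x,y) > 0$. By (\ref{eq_qi}) we have $\ell \leq A\sqrt R$, so the oscillation bound applies on $D = D(x,4n\ell)$. Since each $B_w$ is $1$-Lipschitz and $W$ is $\eta$-dense,
$$ |\Phi(y_1) - \Phi(y_2)| \leq d(y_1,y_2) + C\eta\ell \qquad \text{for all } y_1,y_2 \in D. $$
Moving for time $t$ along a transport line of $B_{e_i}$ changes the $i$-th coordinate of $\Phi$ by exactly $t$. If the motion stays in $D$, it therefore changes $\Phi$ by $te_i$ up to an error $C\sqrt\eta \, \ell$.

For $a \in \RR^n$, let $S_a : M \to M$ be the map that moves a point along the transport lines of $B_{e_1}, \ldots, B_{e_n}$ in turn, for times $a_1, \ldots, a_n$. It is jointly continuous in $a$ and the point. Let $\sigma$ be the geodesic segment from $x$ to $y$. For $\sum_i |a_i| \leq \ell/4$, consider the path
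$$ \sigma_a(t) = S_{\Phi(x) + a - \Phi(\sigma(t))} (\sigma(t)). $$
All the motions involved stay in $D$. Hence $\Phi \circ \sigma_a$ stays within $\eps\ell$ of $\Phi(x) + a$, where $\eps = C\sqrt\eta$. The endpoints $S_a(x)$ and $S_a(y)$ are at distance at least $\ell/2$, so the path contains at least $1/(2\eps)$ points that are $\eps\ell$-separated.

Now let $a$ range over the lattice $3\eps\ell \, \ZZ^n$, which gives at least $c\eps^{-n}$ paths. Different paths are at distance at least $\eps\ell$, because the coordinates of $\Phi$ are $1$-Lipschitz. So $D$ contains $c\eps^{-n-1}$ points that are $\eps\ell$-separated. By (\ref{eq_ahlfors}) it contains at most $C\Theta\eps^{-n}$ such points. This is a contradiction for small $\eta$, and the claim is proved.

\medskip
By the claim, the area formula and (\ref{eq_qi}), the integral of $|\det d\Phi|$ over the good points is at most $\omega_n (R + A\sqrt R)^n$. By (\ref{eq_sing}) we have $|\det d\Phi| \geq 1 - C\sqrt{\mathcal E}$. Using (\ref{eq_small}) and the Cauchy--Schwarz inequality, we conclude that $V(R) \leq \omega_n R^n + O(R^{n-1/4})$.
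\end{proof}

\section{One-sided curvature bounds} \label{sec_curv}

We need the following case of a theorem of Cavallucci and Sambusetti \cite[Theorem 4.9]{CS1}, which rests on work of Lytchak and Nagano \cite{LN}. Consider a complete Riemannian manifold with sectional curvature bounded above and injectivity radius bounded below. Suppose that for each small $\rho > 0$, the number of $2\rho$-separated points in a ball of radius $3\rho$ is bounded independently of the center. Then the balls of some fixed radius have uniformly bounded volume.

\begin{proof}[Proof of Theorem \ref{thm_curv}]
Take the preimages under $\Phi$ of the unit cubes of $\RR^n$. By (\ref{eq_qi}), for large $r$ they divide $D(0,r)$ into at most $Cr^n$ pieces of diameter at most $CH(2r)$.

In case (i), the injectivity radius is infinite, and Theorem \ref{thm_scales}(ii) supplies the packing bound. So $\sup_x \vol D(x,\rho) < \infty$ for some $\rho > 0$. The pieces have bounded diameter. By Theorem \ref{thm_scales}(ii), applied with a larger $\delta$ if necessary, each of them is covered by a bounded number of balls of radius $\rho$. Hence $V(r) = O(r^n)$, and Proposition \ref{prop_flat} applies with $\kappa = 0$.

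In case (ii), Bishop's inequality bounds the volume of each piece by $\exp(AH(2r))$. Hence $\log V(r) = o(\sqrt r)$, and Proposition \ref{prop_flat} applies with $\kappa = 1/2$.
\end{proof}

\section{Exponential volume growth} \label{sec_entropy}

Informally, exponential growth requires most geodesics through a typical distant point to be almost tangent to the spheres about the origin. Otherwise the geodesic flow would carry too much volume inwards. We use (\ref{eq_zyg}) to show that the directions $v$ cannot concentrate in this way.

\medskip
The product $h(M)\tau(X)$ is invariant under scaling, so we assume that $X$ is a $1$-net. For $0 < \eps < 1$, let $J_\eps(x,v)$ be the average of $|\nabla B_v(x) - \nabla B_w(x)|^2$ over $w \in Q(v,2\eps)$, with respect to the uniform measure on $S^{n-1}$.

\begin{lemma}
\begin{enumerate}
\item[(i)] The average of $J_\eps$ along any orbit segment of length $1/\eps$ is at most $C\eps^2$.
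\item[(ii)] Let $x \in M$, $e \in S^{n-1}$ and $\eta > 0$. The vectors $\nabla B_v(x)$ with $|\langle v,e \rangle| \leq \eps$ and $J_\eps(x,v) \leq \eta^2$ occupy a fraction at most $C\eps^{2-n}\eta^{n-1}$ of $S_x M$.
\end{enumerate}
\label{lem_caps}
\end{lemma}

\begin{proof}
Along a transport line of $B_v$, the derivative of $B_v - B_w$ is $|\nabla B_v - \nabla B_w|^2/2$. Hence $J_\eps = 2\dot f$, where $f(x,v)$ is the average of $B_v(x) - B_w(x)$ over $w \in Q(v,2\eps)$. The barycenter of this cap is $(1-b)v$, where $0 \leq b \leq 2\eps^2$. By (\ref{eq_zyg}) with $\tau = 1$, we have $|f - bB_v| \leq C\eps$. So $f$ increases by at most $b/\eps + C\eps \leq C\eps$ in time $1/\eps$, which proves (i).

For (ii), cover the band $\{ |\langle v,e \rangle| \leq \eps \}$ by $C\eps^{2-n}$ caps $Q$ of radius $\eps$. If $v \in Q$, then $Q$ is contained in $Q(v,2\eps)$ and has comparable measure. By Jensen's inequality, $\nabla B_v(x)$ lies within $C\sqrt{J_\eps(x,v)}$ of the average of $\nabla B_w(x)$ over $Q$. The vectors in question therefore lie in $C\eps^{2-n}$ balls of radius $C\eta$ in $T_x M$.
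\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_entropy}]
Set $c_n = 1/(nC_2)$. By Proposition \ref{prop_flat} with $\kappa = 0$, it suffices to show that $h(M) = 0$. Suppose otherwise, and fix
$$ 0 < a < h(M) < \lambda \qquad \text{and} \qquad \tau > \tau(X) \qquad \text{with} \qquad \lambda\tau < c_n. $$
For $R > 0$ consider the weight
$$ \chi = \exp \big( -a|\Phi| - (\lambda - a)(|\Phi| - R)_+ \big). $$
Its integral $Z$ over $M$ is finite because $\lambda > h(M)$, and $Z \to \infty$ as $R \to \infty$ because $a < h(M)$. So the probability measure $m = Z^{-1}\chi \mu$ of any fixed compact subset of $SM$ tends to zero as $R \to \infty$. The constants $A$ below do not depend on $R$ or $\eps$.

Where $\Phi \neq 0$, put $\alpha = \langle \Phi,v \rangle / |\Phi|$. We have $|\Phi + tv| \leq |\Phi| + t\alpha + t^2/(2|\Phi|)$. By Lemma \ref{lem_dev},
\begin{equation}
|\Phi| \circ \varphi_t \leq |\Phi| + t\alpha + A + C_2\tau \log(1+t) \qquad \text{whenever } t \geq 0 \text{ and } |\Phi| > t^2.
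\label{eq_flight}
\end{equation}

Let $0 < \eps < 1$ and $\Omega = \{ \alpha \leq 0, \ |\Phi| > \eps^{-2} \} \subseteq SM$. Since $C_2\lambda\tau < 1/n$, inequality (\ref{eq_flight}) shows that $\chi \leq A\eps^{-1/n} \chi \circ \varphi_t$ on $\Omega$ for $0 \leq t \leq 1/\eps$. We average over these $t$, and use the invariance of $\mu$ together with Lemma \ref{lem_caps}(i):
$$ \int_\Omega J_\eps \, dm \leq A\eps^{-1/n} \int_{SM} \left( \eps \int_0^{1/\eps} J_\eps \circ \varphi_{-t} \, dt \right) dm \leq A\eps^{2 - 1/n}. $$
Choose $\eta^2 = \eps^{2 - 1/(n-1)}$. Markov's inequality controls the part of $\Omega$ where $J_\eps > \eta^2$. Lemma \ref{lem_caps}(ii), with $e = \Phi(x)/|\Phi(x)|$, controls the part where $J_\eps \leq \eta^2$ and $\alpha \geq -\eps$. Together they give
$$ m \big( \Omega \cap \{ \alpha \geq -\eps \} \big) \leq A\eps^{\frac{1}{n-1} - \frac1n} + C\sqrt\eps. $$

Fix $\eps$ so small that the right-hand side is less than $1/8$. By (\ref{eq_flight}) we may then fix $L \geq 1/\eps$, independent of $R$, so large that
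$$ \chi \circ \varphi_L \geq 5\chi \qquad \text{on the set } \Omega' = \{ \alpha < -\eps, \ |\Phi| > L^2 \}. $$
Since $B_{-v} = -B_v$, the condition $\alpha \leq 0$ holds on at least half of each sphere $S_x M$ with $\Phi(x) \neq 0$. For large $R$, the compact set $\{ |\Phi| \leq L^2 \}$ has $m$-measure less than $1/8$. Hence $m(\Omega') \geq 1/4$, and
$$ Z = \int_{SM} \chi \circ \varphi_L \, d\mu \geq 5 \int_{\Omega'} \chi \, d\mu \geq \frac54 Z. $$
This contradiction shows that $h(M) = 0$.
\end{proof}

\end{document}
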